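\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Deviations of sub-lacunary sums]{Moderate and large deviation principles for sub-lacunary sums at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aistleitner, Fr\"uhwirth, Hauke and Manskova showed that under the Hadamard gap condition the sums $\sum_{k=1}^N\cos(2\pi n_kx)$ have Gaussian tails at all scales between $\sqrt N$ and $N$. We determine the tails for typical sequences of stretched exponential growth, such as $n_k=\lfloor e^{\theta k^\alpha}\rfloor$. For $1/2<\alpha<1$ and almost every $\theta$ we prove large deviation principles at all scales from $\sqrt N$ to $N$, with explicit rate functions. The behavior is Gaussian exactly below the scale $N^{1/(2-\alpha)}$, which is far beyond what a gap condition can guarantee. At this scale there is a first-order phase transition, and above it the upper tail is stretched exponential. In the Gaussian range the exceptional set of $\theta$ has Hausdorff dimension zero. With finitely many generic lower-order terms in the exponent, the large deviation principles hold for every $0<\alpha<1$.
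\end{abstract}

\maketitle

\section{Introduction and main results}

A guiding principle of classical Fourier analysis is that cosines with rapidly increasing frequencies imitate independent random variables. Let $(n_k)_{k\ge1}$ be a sequence of positive integers, and consider
$$
S_N(x)=\sum_{k=1}^N\cos(2\pi n_kx)
$$
as a random variable on $(0,1)$ with Lebesgue measure $\PP$. Under the Hadamard gap condition $n_{k+1}/n_k\ge q>1$, the central limit theorem for $S_N$ is due to Salem and Zygmund \cite{SZ}, and the law of the iterated logarithm to Erd\H os and G\'al \cite{EG}. An account of the subject is given in \cite{ABT}.\\

Exponential growth is not needed for these theorems. Erd\H os \cite{Er} proved the central limit theorem under the condition
\begin{equation}\label{erdos}
\frac{n_{k+1}}{n_k}\ge 1+ck^{\alpha-1},\qquad k\ge1,
\end{equation}
when $\alpha>1/2$, and showed that $\alpha=1/2$ does not suffice. The corresponding law of the iterated logarithm is due to Takahashi \cite{Ta}. The model examples for \eqref{erdos} are the sequences $\lfloor e^{\theta k^\alpha}\rfloor$, and their central limit theorem has been studied beyond the reach of the gap condition; see Berkes \cite{Be} and Murai \cite{Mu}. Kaufman \cite{Ka} obtained it for every $\alpha>0$ and almost every $\theta$.\\

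The study of tail probabilities is more recent. Aistleitner, Gantert, Kabluchko, Prochno and Ramanan \cite{AGKPR} found that for Hadamard sequences the large deviations of $S_N/N$ depend on the arithmetic of $(n_k)$; see also \cite{AKP}. Aistleitner, Fr\"uhwirth, Hauke and Manskova \cite{AFHM} then proved that nothing of this kind happens at smaller scales: the tails of $S_N/b_N$ are Gaussian whenever $b_N/\sqrt N\to\infty$ and $b_N=o(N)$. For sub-exponential sequences it was noted in \cite{AGKPR} that $\PP(S_N\ge yN)$ decays more slowly than exponentially. This raises three questions. How far does Gaussian behavior extend for such sequences, what replaces it, and what is the speed of the large deviations? We answer them for typical sequences of stretched exponential growth.\\

Recall that $(Z_N)_{N\ge1}$ satisfies a large deviation principle (LDP) with speed $H_N\to\infty$ and rate function $I$ if for all Borel sets $B\subset\RR$
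$$
-\inf_{B^\circ}I\le\liminf_{N\to\infty}\frac{\log\PP(Z_N\in B)}{H_N}\le\limsup_{N\to\infty}\frac{\log\PP(Z_N\in B)}{H_N}\le-\inf_{\overline B}I;
$$
see \cite{DZ}. Let $0<\alpha<1$, and let $(t_k)_{k\ge1}$ be any sequence of positive reals such that, for some $c>0$,
\begin{equation}\label{tk}
t_k\sim k^\alpha\qquad\text{and}\qquad t_{k+1}-t_k\ge ck^{\alpha-1}\quad(k\ge1).
\end{equation}
In other words, $(e^{t_k})$ has stretched exponential growth and satisfies \eqref{erdos}. No smoothness is assumed, but the reader may think of $t_k=k^\alpha$. For $\theta>0$ we put
\begin{equation}\label{nk}
n_k=\lfloor e^{\theta t_k}\rfloor .
\end{equation}
Throughout, $(b_N)_{N\ge1}$ is a sequence with $b_N/\sqrt N\to\infty$. The exceptional sets below do not depend on $(b_N)$.

\begin{thm}\label{th1}
Let $1/2<\alpha<1$, and let $(n_k)$ be given by \eqref{tk} and \eqref{nk}. For all $\theta>0$ outside a set of Hausdorff dimension zero the following holds. If
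\begin{equation}\label{range}
b_N=o\big(N^{1/(2-\alpha)}\big),
\end{equation}
then $S_N/b_N$ satisfies the LDP with speed $b_N^2/N$ and rate function $I(y)=y^2$. Conversely, if $b_N=o(N)$ and \eqref{range} fails, then this LDP fails for every $\theta>0$.
\end{thm}

Since each summand has variance $1/2$, the rate function $y^2$ is the Gaussian one. The next theorem describes the remaining scales.

\begin{thm}\label{th2}
Let $1/2<\alpha<1$, and let $(n_k)$ be given by \eqref{tk} and \eqref{nk}. For almost every $\theta>0$, the sequence $S_N/b_N$ satisfies the LDP with speed $b_N^\alpha$ in each of the following cases.
\begin{itemize}
\item[(a)] If $b_N=N^{1/(2-\alpha)}$, the rate function is
$$I(y)=\min_{v\ge0}\big(\theta v^\alpha+(y-v)^2\big).$$
\item[(b)] If $b_N/N^{1/(2-\alpha)}\to\infty$ and $b_N=o(N)$, it is $I(y)=\theta y^\alpha$ for $y\ge0$, and $I(y)=\infty$ for $y<0$.
\item[(c)] If $b_N=N$, it is $I(y)=\theta y^\alpha$ for $0\le y\le1$, and $I(y)=\infty$ otherwise.
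\end{itemize}
Part {\rm(c)} holds for all $0<\alpha<1$.
\end{thm}

The restriction $\alpha>1/2$ disappears if generic terms of lower order are allowed in the exponent.

\begin{thm}\label{th3}
Let $0<\alpha<1$, let $m\ge1$ be an integer with $(m+1)\alpha>1$, and put $\beta_i=2^{-(i-1)/m}$. Assume \eqref{tk}. For almost every $(\theta_1,\dots,\theta_m)\in(0,\infty)^m$, all the LDPs of Theorems \ref{th1} and \ref{th2} hold for
\begin{equation}\label{nkm}
n_k=\big\lfloor\exp\big(\theta_1t_k+\theta_2t_k^{\beta_2}+\dots+\theta_mt_k^{\beta_m}\big)\big\rfloor ,
\end{equation}
with $\theta_1$ in place of $\theta$.
\end{thm}

Some comments and an example will show what these results mean and in which sense they are optimal.\\

\begin{itemize}
\item The rate function in Theorem \ref{th2}(a) equals $y^2$ for
$$
y\le y_*:=\frac{2-\alpha}{2(1-\alpha)}\big(\theta(1-\alpha)\big)^{1/(2-\alpha)},
$$
and it has a corner at $y_*$. The threshold and the form of the rate function are those of independent variables with stretched exponential tails, as found by Nagaev \cite{Na}; see also \cite{BKLP}. There the transition is caused by one huge summand. Our summands are bounded, and the role of the huge summand is played by the initial segment of the sum: the first $vb_N$ cosines are all close to $1$ on an interval of length about $\exp(-\theta(vb_N)^\alpha)$ at the origin. The theorems say that all other deviations are either Gaussian or negligible.\\

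\item An exceptional set is necessary, and \eqref{erdos} alone cannot give Gaussian tails beyond the scale $N^\alpha$, which is smaller than $N^{1/(2-\alpha)}$ by a power of $N$. To see this we use the following observation. If $0\le\Phi\le L$, $\int_0^1\Phi=1$ and $\int_0^1S_N\Phi\ge u>0$, then, since $S_N\le N$,
\begin{equation}\label{fejer}
\PP(S_N\ge u/2)\ge\frac{u}{2NL}.
\end{equation}
Take $\theta=1$, and for large $k$ let $n_k=e^{t_k}$ be the integer obtained from $e^{k^\alpha}$ by keeping only its $\lceil2\log_2k\rceil$ leading binary digits. Then \eqref{tk} holds. For an integer $1\le u\le N/2$, all $n_k$ with $N-u<k\le N$ are divisible by some $2^j\ge n_{N-u}/(2N^2)$. Let $\Phi(x)$ be the Fej\'er kernel of order $L=2n_N/2^j$, evaluated at $2^jx$. Then $\int S_N\Phi\ge u/2$, and \eqref{fejer} gives
$$\PP(S_N\ge u/4)\ge N^{-4}\exp(-2uN^{\alpha-1})$$
for large $N$. For $\alpha>1/2$ this rules out the Gaussian LDP whenever $b_N/N^\alpha\to\infty$ and $b_N=o(N)$.\\

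\item The moment generating function, which is the tool of \cite{AGKPR} and \cite{AFHM}, cannot detect most of the range \eqref{range}. Indeed, $\int_0^1e^{\lambda S_N}\ge e^{\lambda N/2}/(3n_N)$ for $\lambda>0$. At the relevant value $\lambda\approx b_N/N$ this exceeds the Gaussian prediction as soon as $b_N/N^\alpha\to\infty$.\\
\end{itemize}

At the scale $N$ we prove more than an LDP. Write $e(x)=e^{2\pi ix}$ and let $\|x\|$ be the distance to the nearest integer. Put
$$V(x)=\#\{k\ge1:~n_k\|x\|\le1\}.$$

\begin{prop}\label{weyl}
Let $0<\alpha<1$ and $m\ge1$, and assume \eqref{tk}. For almost every $(\theta_1,\dots,\theta_m)\in(0,\infty)^m$ the sequence \eqref{nkm} satisfies
$$
\sup_{x\in\RR}\Big|\sum_{k=1}^Ne(n_kx)-\min\big(N,V(x)\big)\Big|=o(N).
$$
\end{prop}

For comparison, the classical exponential sum estimates for smooth phases reach the growth rate $\exp((\log k)^\gamma)$ with $\gamma<3/2$; see \cite{DMW} and the references there.\\

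The main point of the proofs is to exclude linear relations $\sum u_kn_k=0$ whose length is a power of $N$. Using the parameter $\theta$ to exclude relations of bounded length goes back to Kaufman \cite{Ka}. For long relations the difficulty is that $\sum u_ke^{\theta t_k}$ may vanish to high order in $\theta$. We bound this order, without losing logarithms, when the support of the relation is well spread (Lemmas \ref{isolate} and \ref{operator}). The device of an auxiliary polynomial which isolates one coefficient is taken from Borwein, Erd\'elyi and K\'os \cite{BEK}. A greedy selection shows that well spread relations are the only ones that matter (Lemma \ref{big}). The Gaussian part is handled with blocks and polynomial majorants of the exponential function, as in \cite{AFHM}. Proposition \ref{weyl} relies on the restricted projection theorem of Gan, Guo and Wang \cite{GGW}, and is not needed for Theorem \ref{th1}.\\

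Two problems remain open. We do not know whether Theorem \ref{th1} and Theorem \ref{th2}(a),(b) hold for the one-parameter family \eqref{nk} when $\alpha\le1/2$. Also, our results are metric, and we cannot decide whether a given sequence such as $\lfloor e^{k^{2/3}}\rfloor$ is exceptional.

\section{Proofs}

We work with \eqref{nkm}, which includes \eqref{nk} as the case $m=1$. It suffices to consider $\theta=(\theta_1,\dots,\theta_m)$ in a fixed compact box $\Theta\subset(0,\infty)^m$. Put $a_k=\exp(\sum_i\theta_it_k^{\beta_i})$, so that $n_k=\lfloor a_k\rfloor$. Uniformly on $\Theta$ we have $\log n_k\sim\theta_1k^\alpha$ and
\begin{equation}\label{gaps}
\log(a_l/a_k)\asymp t_l-t_k\gg(l-k)\,l^{\alpha-1}\qquad(k<l).
\end{equation}
Implied constants may depend on $(t_k)$, $m$, $\Theta$, and on the fixed parameters named in each statement. The number $K$ is always large. For a polynomial $P$, we write $|P|_1$ for the sum of the absolute values of its coefficients.

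A \emph{vector} is a nonzero, finitely supported sequence of integers $\bu=(u_k)$. We put $|\bu|_1=\sum|u_k|$, and write $k_0$ for the largest index in the support. Define
$$
g_\bu(\theta)=\sum_ku_k\frac{a_k}{a_{k_0}}=\sum_ku_ke^{-\theta\cdot\mathbf v_k},\qquad
\mathbf v_k=\big(t_{k_0}^{\beta_i}-t_k^{\beta_i}\big)_{1\le i\le m}.
$$
For a polynomial $Q$ in $m$ variables we then have
\begin{equation}\label{symbol}
Q(-\nabla)g_\bu=\sum_ku_kQ(\mathbf v_k)\frac{a_k}{a_{k_0}}.
\end{equation}

\subsection{Linear relations between the frequencies}

\begin{lemma}\label{isolate}
Fix $c_0>0$ and $r\ge1$. Let $h\ge1$ and $1\le p\le K$. Let $K^{-1}\le s_1<s_2<\cdots$ be at most $p$ numbers such that $s_i\ge i(\log K)/h$ for $i\ge r$. Then there are a number $1\le D\ll\min(h,p)$ and a real polynomial $P$ with $P(0)=1$, $\deg P\le D$, $|P|_1\le K^{O(D)}$, and
$$|P(s_i)|\le K^{-3}e^{c_0s_i}\qquad\text{for all }i.$$
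\end{lemma}

\begin{proof}
If $p\le h$, take $P(s)=\prod_i(1-s/s_i)$. Otherwise put
$$
\ell=\frac{\log K}{h},\qquad M=\Big\lceil\frac{C_1\log K}{1+\ell}\Big\rceil,\qquad\nu=\Big\lceil\frac{2e^2}{c_0\ell}\Big\rceil,
$$
with a large constant $C_1$. Then $M\ge r$ and $D:=M\nu\ll h$. The Laguerre polynomial $L_\nu(y)=\sum_j\binom\nu j(-y)^j/j!$ satisfies $|L_\nu(y)|\le e^{y/2}$ for $y\ge0$; see \cite[(7.21.3)]{Sz}. Hence $P_0(y)=(1-L_\nu(c_0y))/(\nu c_0y)$ is a polynomial of degree $\nu-1$ with $P_0(0)=1$ and
$$|P_0(y)|\le\frac{2e^{c_0y/2}}{\nu c_0y}\qquad(y>0).$$
Let
$$P(s)=P_0(s/M)^M\prod_{i\le M}(1-s/s_i),$$
where factors are omitted if there are fewer than $M$ points. The bounds for $\deg P$ and $|P|_1$ are clear, and $P(s_i)=0$ for $i\le M$.

Let $s=s_j$ with $j>M$, so that $s\ge M\ell$. We have $M\ell/s_i\le K^2$ for $i<r$, and $M\ell/s_i\le M/i$ for $r\le i\le M$. Therefore
$$\prod_{i\le M}|1-s/s_i|\le\prod_{i\le M}\frac s{s_i}\le K^{2r}\Big(\frac{es}{M\ell}\Big)^M.$$
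It follows that
$$
|P(s)|\le K^{2r}\Big(\frac{2e}{\nu c_0\ell}\Big)^Me^{c_0s/2}\le K^{2r}e^{-M(1+c_0\ell/2)}e^{c_0s}.
$$
This is at most $K^{-3}e^{c_0s}$ if $C_1$ is large.
\end{proof}

For an integer $1\le w\le K^{1-\alpha}\log K$, we call the intervals $(K+jw,K+(j+1)w]$ \emph{pieces}, and we write
\begin{equation}\label{hdef}
h=\frac{K^{1-\alpha}\log K}{w}\ge1.
\end{equation}
A vector is \emph{$(r,w)$-spread} if it is supported in $(K,2K]$ and has $\ell^1$-norm at most $r$ on each piece. For such a vector and $i\ge4r$, the $i$-th point of the support below $k_0$ has distance at least $iw/(2r)$ from $k_0$. By \eqref{gaps}, Lemma \ref{isolate} therefore applies, with $4r$ and $O(h)$ in place of $r$ and $h$, to any numbers $s_k\asymp t_{k_0}-t_k$ which are decreasing in $k$, where $k<k_0$ runs through the support.

\begin{lemma}\label{operator}
Fix $r$. Let $\bu$ be $(r,w)$-spread with $|\bu|_1\le p\le K^\alpha$. Then there is a real polynomial $Q$ in $m$ variables with $\deg Q\ll\min(h,p)^{1/m}$ and $|Q|_1\le K^{O(p)}$, such that $|Q(-\nabla)g_\bu|\ge1/2$ on $\Theta$.
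\end{lemma}

\begin{proof}
Put $s_k=t_{k_0}-t_k$ if $m=1$, and $s_k=K^\alpha\log(t_{k_0}/t_k)$ if $m\ge2$. In both cases $s_k\asymp t_{k_0}-t_k$, so $a_k/a_{k_0}\le e^{-c_0s_k}$ for a constant $c_0>0$. Take $P$ and $D$ from Lemma \ref{isolate}. It suffices to find $Q$ of the stated degree and norm such that
\begin{equation}\label{approx}
|Q(\mathbf v_k)-P(s_k)|\le K^{-3}e^{c_0s_k}
\end{equation}
on the support of $\bu$. Indeed, \eqref{symbol} then gives $|Q(-\nabla)g_\bu-u_{k_0}|\le2pK^{-3}$. For $m=1$ we take $Q=P$.

Let $m\ge2$, let $C_2$ be a large constant, and let $d$ be minimal with $D':=d^m\ge C_2D$. For $\mathbf j\in\{0,\dots,d-1\}^m$ put $\mu_{\mathbf j}=K^{-\alpha}\sum_ij_i\beta_i$. Then
\begin{equation}\label{muntz}
e^{-\mu_{\mathbf j}s_k}=\prod_{i=1}^m\big(1-v_{k,i}\,t_{k_0}^{-\beta_i}\big)^{j_i}
\end{equation}
is a polynomial in $\mathbf v_k=(v_{k,i})_i$ of degree at most $md\ll D^{1/m}$. Since $d\ll K^{\alpha/2}$, the $D'$ nodes $\mu_{\mathbf j}$ lie in $[0,K^{-\alpha/3}]$. The $\beta_i$ are algebraic and linearly independent over the rationals, so by Liouville's inequality the nodes are $K^{-O(1)}$-separated.

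For $s\ge0$, let $\mathcal L_s$ be the polynomial of degree less than $D'$ which interpolates $\mu\mapsto e^{-\mu s}$ at the nodes. By Rolle's theorem, the $i$-th derivative of the interpolation error has $D'-i$ zeros in $[0,K^{-\alpha/3}]$. Using $s^{D'}\le D'!\,c_0^{-D'}e^{c_0s}$, we get for $i\le D$
$$
\big|(-s)^i-\mathcal L_s^{(i)}(0)\big|\le\frac{s^{D'}K^{-\alpha(D'-i)/3}}{(D'-i)!}\le K^{D}c_0^{-D'}K^{-\alpha(D'-D)/3}e^{c_0s}.
$$
In $P(s)$, replace each power $s^i$ by $(-1)^i\mathcal L_s^{(i)}(0)$. If $C_2$ is large, this changes $P(s)$ by at most $K^{-3}e^{c_0s}$. By Lagrange's formula, the result is a linear combination of the functions $e^{-\mu_{\mathbf j}s}$, whose coefficients do not depend on $s$ and are at most $K^{O(D')}=K^{O(p)}$ in absolute value. Together with \eqref{muntz} this gives \eqref{approx}.
\end{proof}

\begin{lemma}\label{sublevel}
Let $\bu$ be a vector with $k_0\le2K$ and $|\bu|_1\le K$. Suppose that $|Q(-\nabla)g_\bu|\ge1/2$ on $\Theta$, where $\deg Q\le d$ and $1\le d\le K$. Then for $e^{-K}\le\delta\le1/2$ the set $\{\theta\in\Theta:|g_\bu(\theta)|\le\delta\}$ has measure at most $K^{O(1)}(|Q|_1\delta)^{1/d}$. If $m=1$, it is a union of $O(K)$ intervals.
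\end{lemma}

\begin{proof}
A real exponential sum in one variable with at most $n$ terms either vanishes identically or has fewer than $n$ real zeros. This proves the last statement.

Let $f$ be a partial derivative of $g_\bu$ of order less than $d$, so that $|f|\le K^{d+1}$. On each line parallel to the $i$-th axis, $f$ has at most $K$ intervals of monotonicity. Hence $\operatorname{arsinh}(f/\delta)$ has total variation $O(K^3)$ there. By Markov's inequality, the set where
$$|\partial_if|>\kappa^{-1}\max(\delta,|f|)$$
has measure $O(\kappa K^3)$. Take $\kappa=(4|Q|_1\delta)^{1/d}$, which we may assume to be at most $1$, and remove these sets for the $O(K^m)$ choices of $f$ and $i$. At a remaining point with $|g_\bu|\le\delta$, induction on $j$ shows that all derivatives of order $j\le d$ are at most $\kappa^{-j}\delta$ in absolute value. This would give $|Q(-\nabla)g_\bu|\le1/4$, which is impossible.
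\end{proof}

We call $\theta$ \emph{regular} if for every $r\ge1$ there are constants $C_r,c_r>0$, possibly depending on $\theta$, such that the following holds for all sufficiently large powers of two $K$.
\begin{itemize}
\item[(R1)] If $|\bu|_1\le r$ and $K<k_0\le2K$, then $|\sum u_kn_k|\ge n_{k_0}K^{-C_r}$.
\item[(R2)] If $w$ is a power of two, $h\ge1$ is given by \eqref{hdef}, and $\bu$ is $(r,w)$-spread with $|\bu|_1\le c_rK^\alpha h^{-1/m}/\log K$, then $\sum u_kn_k\ne0$.
\end{itemize}

\begin{prop}\label{regular}
Almost every $\theta$ is regular. If $m=1$, the set of non-regular $\theta$ has Hausdorff dimension zero.
\end{prop}

\begin{proof}
Fix $r$. If $m=1$, fix any $0<\sigma\le1$, and let the size of a set be its $\sigma$-dimensional Hausdorff content. If $m\ge2$, let $\sigma=1$ and let size mean Lebesgue measure. In both cases the set in Lemma \ref{sublevel} has size at most $K^{O(1)}(|Q|_1\delta)^{\sigma/d}$. By the Borel--Cantelli lemma, it suffices to find $C_r$ and $c_r$, depending on $\sigma$, such that (R1) and (R2) fail for a given $K$ only on a set of size $O(1/K)$.

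In (R1) there are at most $(5K)^r$ vectors. For each of them, $Q(\mathbf y)=\prod(1-y_1/v_{k,1})$, with the product over the indices $k<k_0$ of the support, satisfies $Q(-\nabla)g_\bu=u_{k_0}$, $\deg Q\le r$ and $|Q|_1\le(2K)^r$. A failure of (R1) implies $|g_\bu|\le2K^{-C_r}$. So it suffices to take $C_r$ large.

In (R2), fix $w$, and write $E=K^\alpha h^{-1/m}$ and $p=c_rE/\log K$. We may assume $p\ge1$, that is, $E\ge(\log K)/c_r$. There are at most $(5K)^p\le e^{2c_rE}$ vectors. If $\sum u_kn_k=0$, then
$$|g_\bu|\le K/a_{k_0}\le\delta:=\exp(-c_1K^\alpha)$$
for a constant $c_1>0$. For small $c_r$, the polynomial of Lemma \ref{operator} has $|Q|_1\le\delta^{-1/2}$, and its degree is $O(h^{1/m})$. The exceptional set for this $w$ thus has size at most
$$K^{O(1)}\exp\big((2c_r-\sigma c_2)E\big),$$
where $c_2>0$ and the implied constant do not depend on $c_r$. This is at most $K^{-2}$ if $c_r$ is small. There are $O(\log K)$ values of $w$.
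\end{proof}

\subsection{The uniform estimate}

Fix $n\ge3$. For $z=(z_0,\dots,z_{n-1})\in\RR^n$ let
$$p_z(y)=\sum_{j<n}z_j\frac{y^j}{j!}\qquad\text{and}\qquad\pi_y(z)=\big(p_z(y),p_z'(y)\big).$$
For each $y$ in a $\delta$-net of $[-1,1]$, tile $\RR^n$ by boxes of dimensions $\delta\times\delta\times1\times\dots\times1$ whose long sides are parallel to the kernel of $\pi_y$. We use \cite[Theorem 2.1]{GGW} for the moment curve and projections of rank two, which reads as follows. Let $0<\sigma<2$ and $\eps_2>0$, and let $\mu$ be a finite measure on the unit ball with $\mu(B(z,\rho))\le C_0\rho^\sigma$ for all $z$ and $\rho$. If a family $\mathcal W$ of these boxes covers every point of the support of $\mu$ at least $\delta^{\eps_2-1}$ times, then
\begin{equation}\label{ggw}
\#\mathcal W\gg_{n,\sigma,\eps_2}\mu(\RR^n)\,C_0^{-1}\,\delta^{-1-\sigma+O_n(\sqrt{\eps_2})}.
\end{equation}

\begin{lemma}\label{spectrum}
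Given $n\ge3$ and $0<\eps_1<1$, there is $\eps_3>0$ such that the following holds for small $\delta$. Let $C_0\ge1$, and let $\mu$ be a probability measure on the unit ball of $\RR^n$ with $\mu(B(z,\rho))\le C_0\rho^2$ for all $z$ and $\rho$. Then for all $y\in[0,1]$ outside a set of measure at most $\delta^{\eps_3}$, and all $\tau\in[2\delta^{\eps_3},1]$, the set
$$\Big\{\omega\in\RR^2:~|\omega|\le\delta^{-3/4},\ \Big|\int e(\omega\cdot\pi_y(z))\dd\mu(z)\Big|\ge\tau\Big\}$$
can be covered by $O(\tau^{-4}C_0\delta^{-3\eps_1})$ unit discs.
\end{lemma}

\begin{proof}
Call a box heavy if its mass exceeds $C_0\delta^{2-3\eps_1}$. There are $O(C_0^{-1}\delta^{-3+3\eps_1})$ heavy boxes in total. Let $Z$ be the set of points in at least $\delta^{\eps_2-1}$ heavy boxes. Apply \eqref{ggw} with $\sigma=2-\eps_1$ to the restrictions of $\mu$ to compact subsets of $Z$. For small $\eps_2<\eps_1$ this gives $\mu(Z)\le\delta^{\eps_1}$. Hence, on average over the net, the heavy boxes belonging to $y$ have total mass $O(\delta^{\eps_2})$.

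Put $\eps_3=\eps_2/3$. By Markov's inequality, and by passing to the nearest point of the net, all $y$ outside a set of measure $\delta^{\eps_3}$ have the following property. There is a measure $\mu'\le\mu$ of mass at least $1-\delta^{\eps_3}$ whose image under $\pi_y$ gives mass $O(C_0\delta^{2-3\eps_1})$ to every disc of radius $\delta$. By Plancherel's theorem, the Fourier transform $\phi$ of this image satisfies
$$\int_{|\omega|\le2\delta^{-3/4}}|\phi(\omega)|^2\dd\omega\ll C_0\delta^{-3\eps_1}.$$
The function $\phi$ has Lipschitz constant $O(1)$, and $|\phi|\ge\tau/2$ on the set in question. So each point of a $1$-separated subset of this set contributes $\gg\tau^4$ to the integral.
\end{proof}

\begin{lemma}\label{window}
For every $0<\eps<1$ there is $0<\eta\le\eps$ such that for almost every $\theta\in\Theta$ and all sufficiently large integers $K$,
$$
\Big|\sum_{K<k\le(1+\eta)K}e(\xi a_k)\Big|\le\eps\eta K\qquad\text{whenever }\ e^{\eps K^\alpha}\le|\xi|a_K\le e^{K^\alpha/\eps}.
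$$
\end{lemma}

\begin{proof}
We fix $\theta_2,\dots,\theta_m$ and vary $\theta_1$, and we may assume $\xi>0$. Put $R=K^\alpha$, $\delta=e^{-4R/\eps}$ and $K'=\lfloor(1+\eta)K\rfloor$. By \eqref{tk} and \eqref{gaps} we have $a_{K'}/a_K\le e^{C\eta R}$, with $C$ independent of $\eta$. We choose $\eta$ small in terms of $\eps$ and $C$, and then $\kappa>0$ small in terms of $\eps$ and $\eta$.

Let $w=\lceil\kappa K^{1-\alpha}\log K\rceil$. The interval $(K,K']$ contains $M\sim\eta R/(\kappa\log K)$ pieces. If the asserted bound fails, then on $q=\lceil\eps M/3\rceil$ of these pieces the average of $e(\xi a_k)$ has modulus at least $\eps/3$. There are at most $2^M=e^{o(R)}$ ways to choose these pieces. Fix one choice, and let $\mathcal F$ be the family of the functions
$$F(\theta_1)=\frac1K\sum_{i=1}^q\frac{a_{k_i}}{a_{K'}},\qquad k_i\text{ in the $i$-th chosen piece}.$$
For small $\kappa$ we have $\#\mathcal F=w^q\ge\delta^{-2}$. Multiplying the $q$ averages and putting $\zeta=K\xi a_{K'}$, we see that a failure implies
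\begin{equation}\label{bias}
\Big|\frac1{\#\mathcal F}\sum_{F\in\mathcal F}e\big(\zeta F(\theta_1)\big)\Big|\ge4\tau\qquad\text{for some }\zeta\in[e^{\eps R},\delta^{-1/2}],
\end{equation}
where $4\tau=(\eps/3)^q=e^{-o(R)}$. We will show that \eqref{bias} holds only on a set of $\theta_1$ of measure at most $e^{-c_3R}$, with $c_3>0$ independent of $K$ and of the chosen pieces. The Borel--Cantelli lemma and Fubini's theorem then finish the proof.

A difference $G$ of two distinct members of $\mathcal F$ has the form $G=K^{-1}(a_{k_0}/a_{K'})g_\bu$, where $\bu$ is $(2,w)$-spread and $h\le1/\kappa$. Lemma \ref{isolate}, applied to $s_k=t_{k_0}-t_k$, gives a polynomial $P$ with $|P(-\partial_1)g_\bu|\ge1/2$. Its degree is at most an integer $d=O(1/\kappa)$, and $|P|_1\le K^{O(d)}$. By Leibniz' rule,
\begin{equation}\label{jet}
\max_{j\le d}|G^{(j)}(\theta_1)|\ge K^{-O(d)}e^{-C\eta R}\ge e^{-(C+1)\eta R}.
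\end{equation}

Split the range of $\theta_1$ into intervals of length $\iota=e^{-\eta R/d}$. On one of them write $\theta_1=\theta_*+\iota y$ with $y\in[0,1]$. Choose a fixed $n>d+2$ such that $(\iota K)^n\le\delta^2$ for large $K$. To $F\in\mathcal F$ assign the point $z=(\iota^jF^{(j)}(\theta_*))_{j<n}$. Then $|z|\le1/2$ and
$$F(\theta_*+\iota y)=p_z(y)+O(\delta^2).$$
By \eqref{jet} these points are $\rho_0$-separated, where $\rho_0=e^{-(C+2)\eta R}\ge8\delta$. Let $\mu$ be the uniform measure on these points, convolved with the normalized Lebesgue measure on the ball of radius $\delta$. A ball of radius $\rho<\rho_0/4$ has mass at most $\delta^2\min(1,(\rho/\delta)^n)\le\rho^2$. Hence Lemma \ref{spectrum} applies with $C_0=16\rho_0^{-2}$. If $\eta$ and $\eps_1$ are small in terms of $\eps$, the number of unit discs in that lemma is at most $e^{\eps R/6}$.

Fix a power of two $X\in[e^{\eps R}/2,\delta^{-1/2}]$, and split $[0,1]$ into intervals of length about $X^{-2/3}$. Consider such an interval which contains a point $y_0$ that is not exceptional in Lemma \ref{spectrum}. Suppose that \eqref{bias} holds at a point $y$ of this interval with $\zeta\in[X,2X]$. We have
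$$\zeta p_z(y)=\omega\cdot\pi_{y_0}(z)+O(X^{-1/3}),\qquad\omega=\big(\zeta,\zeta(y-y_0)\big),$$
and the errors $O(X^{-1/3})$ and $O(\delta^{1/2})$ are $o(\tau)$. So $\omega$ lies in one of the unit discs belonging to $y_0$. Each disc confines $y-y_0=\omega_2/\omega_1$ to an interval of length $O(1/X)$. Summing over the intervals, the set of such $y\in[0,1]$ has measure
$$\ll\delta^{\eps_3}+e^{\eps R/6}X^{-1/3}\ll\delta^{\eps_3}+e^{-\eps R/6}.$$
There are $O(R/\eps)$ values of $X$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weyl}]
Let $\theta$ satisfy Lemma \ref{window} for a sequence of parameters tending to zero. Fix $\eps>0$, and assume without loss of generality that $0\le x\le1/2$. By \eqref{gaps}, uniformly in $x$, we have $e(n_kx)=1+o(1)$ for $k\le\min(N,V(x))-\eps N$. It remains to show that the terms with $V(x)+\eps N<k\le N$ contribute $O(\eps N)$.

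For $K$ in this range, \eqref{gaps} gives $xa_K\ge a_K/a_{V(x)+1}\ge\exp(c_4\eps K^\alpha)$ with a constant $c_4>0$. Write $e(n_kx)=e(xa_k)e(-x\{a_k\})$. There is $L=L(\eps)\ge1/\eps$, independent of $x$, such that the Fej\'er mean of order $L$ of the function $u\mapsto e(-x\{u\})$ approximates it within $\eps$ for $\|u\|\ge\eps$. This mean and its coefficients are bounded by $1$.

Apply Lemma \ref{window}, with a parameter that is sufficiently small compared to $\eps/L$, to $\xi=x+j$ for $|j|\le L$ and to $\xi=1,\dots,L$. By the Erd\H os--Tur\'an inequality, the second group of frequencies shows that only $O(\eps\eta K)$ indices $k\in(K,(1+\eta)K]$ satisfy $\|a_k\|<\eps$. The first group then gives
$$\sum_{K<k\le(1+\eta)K}e(n_kx)=O(\eps\eta K).$$
Consecutive intervals of this form cover $(V(x)+\eps N,N]$ up to $O(\eps N)$ indices.
\end{proof}

\subsection{Decomposition into blocks}

From now on $\theta$ is regular, and implied constants may depend on $\theta$. For a large power of two $K$, let $B_K$ be the smallest power of two which is at least $K^{1-\alpha}(\log K)^2$. We split $(K,2K]$ into \emph{blocks} of length $B_K$. For a set $\Delta$ of indices put
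$$X_\Delta=\sum_{k\in\Delta}\cos(2\pi n_kx),\qquad\widetilde X_\Delta=\sum_{k\in\Delta}\cos(2\pi U_k),$$
where the $U_k$ are independent and uniform on $(0,1)$. The variable $\widetilde X_\Delta$ is symmetric, has variance $|\Delta|/2$, and satisfies $\EE|\widetilde X_\Delta|^j\ll_j|\Delta|^{j/2}$.

\begin{lemma}\label{moments}
Fix $r\ge1$ and $\eps>0$, and let $M<N$ be large. Let $\Delta$ run through the nonempty intersections of the blocks with $(M,N]$. If $\Phi$ is a trigonometric polynomial of degree at most $n_M^{1-\eps}$, and the $P_\Delta$ are polynomials of degree at most $r$, then
$$\int_0^1\Phi\prod_\Delta P_\Delta(X_\Delta)\dd x=\int_0^1\Phi\dd x\cdot\prod_\Delta\EE P_\Delta(\widetilde X_\Delta).$$
\end{lemma}

\begin{proof}
Expand the product into exponentials $e(x\sum u_kn_k)$. The terms in which all $u_k$ vanish add up to $\prod_\Delta\EE P_\Delta(\widetilde X_\Delta)$. In any other term, $\bu$ has $\ell^1$-norm at most $r$ on each block. Let $K<k_0\le2K$, with $K$ a power of two. By (R1), the block containing $k_0$ and the preceding block together contribute at least $n_{k_0}K^{-C_{2r}}$ to $\sum u_kn_k$ in absolute value. By \eqref{gaps}, all earlier blocks contribute at most $2rKa_{k_0}\exp(-c_5(\log K)^2)$, with a constant $c_5>0$. Hence $|\sum u_kn_k|>n_M^{1-\eps}$, and the term is orthogonal to $\Phi$.
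\end{proof}

Let $b=b_N=o(N)$, and put
$$H=\min\big(b^2/N,\;b^\alpha\big),\qquad\lambda=H/b\le N^{-(1-\alpha)/(2-\alpha)}.$$
Fix $\eta>0$ with $3\eta<(1-\alpha)(\frac1{2-\alpha}-\frac12)$, and let $T=N^{(1-\alpha)/2+\eta}$. Then
\begin{equation}\label{T}
\lambda T\le N^{-2\eta},\qquad T\le N^{1/2-2\eta}.
\end{equation}
Fix an even $r\ge5/\eta$. For large $N$, every subset $\Delta\subset[1,N]$ of a block satisfies
\begin{equation}\label{rth}
\EE(\widetilde X_\Delta/T)^r\le N^{-4}.
\end{equation}
For a constant $\Lambda>0$, let $K_0$ be the power of two in $[\Lambda b,2\Lambda b)$. With $\Delta$ running through the intersections of the blocks with $(K_0,N]$, we write
$$
S_N=S_{K_0}+W+Y,\qquad W=\sum_\Delta X_\Delta\mathbf 1_{\{|X_\Delta|\le T\}},\qquad Y=\sum_\Delta X_\Delta\mathbf 1_{\{|X_\Delta|>T\}}.
$$
The next lemma is the only place where the condition $(m+1)\alpha>1$ is used.

\begin{lemma}\label{big}
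Assume that $(m+1)\alpha>1$, and let $A,\eps>0$. If $\Lambda$ is sufficiently large, then
$$\PP(|Y|>\eps b)\le e^{-AH}$$
for all large $N$. If $H=o(b^\alpha)$, this holds for every fixed $\Lambda>0$.
\end{lemma}

\begin{proof}
Put $p=\lceil AH/\log N\rceil$ and $\rho=p(\log N)/b^\alpha$. Then $\rho\le AH/b^\alpha+o(1)\le A+o(1)$. Let $K\in[K_0,N)$ be a power of two, and put
$$h^*=\Big(\frac{c_r(K/b)^\alpha}{r\rho}\Big)^m,$$
with $c_r$ from (R2). In both situations of the lemma we have $h^*\ge2$ for large $N$. Let $w=w_K\ge1$ be the smallest power of two for which the number $h$ in \eqref{hdef} is at most $h^*$. Then $h\ge1$, so every block in $(K,2K]$ is a union of pieces. Moreover, $rp\le c_rK^\alpha h^{-1/m}/\log K$, and
\begin{equation}\label{pw}
pw\le p+\frac{2\rho b^\alpha K^{1-\alpha}}{h^*}\ll p+\rho^{m+1}\,b\,(K/b)^{1-(m+1)\alpha}.
\end{equation}

Suppose that a block $\Delta\subset(K,2K]$ satisfies $X_\Delta>T$. Go through its pieces from left to right, and close an interval each time the sum accumulated since the last closing exceeds $T$. A piece contributes at most $w$, so each closed interval has a sum between $T$ and $T+w$. We therefore obtain at least
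$$\max\Big(1,\Big\lfloor\frac{X_\Delta}{T+w}\Big\rfloor\Big)\ge\frac{X_\Delta}{2(T+w)}$$
intervals. The case $X_\Delta<-T$ is symmetric. Consequently, if
\begin{equation}\label{event}
\sum_{\Delta\subset(K,2K]}|X_\Delta|\mathbf 1_{\{|X_\Delta|>T\}}\ge2p(T+w),
\end{equation}
then there are $p$ disjoint intervals $\Delta_1,\dots,\Delta_p$ with $|X_{\Delta_j}|>T$ for all $j$. Each of them lies in a single block and is a union of pieces, intersected with $[1,N]$.

There are at most $N^{2p}$ such systems of intervals. For each of them, all vectors which occur in the expansion of $\prod_jX_{\Delta_j}^r$ are $(r,w)$-spread and satisfy $|\bu|_1\le rp$. By (R2) and \eqref{rth},
$$\int_0^1\prod_{j=1}^p(X_{\Delta_j}/T)^r\dd x=\prod_{j=1}^p\EE(\widetilde X_{\Delta_j}/T)^r\le N^{-4p}.$$
Thus \eqref{event} has probability at most $N^{-2p}$.

Now sum over the $O(\log N)$ values of $K$. Outside a set of probability at most $N^{-p}\le e^{-AH}$, the bound \eqref{pw} gives
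$$|Y|\le\sum_K2p(T+w_K)\ll pT\log N+\rho^{m+1}\Lambda^{1-(m+1)\alpha}\,b.$$
By \eqref{T}, the first term is at most $Ab\lambda T+T\log N=o(b)$. The second term is an arbitrarily small multiple of $b$ if $\Lambda$ is large, and it is $o(b)$ if $H=o(b^\alpha)$.
\end{proof}

In Theorem \ref{th1} and Theorem \ref{th2}(a) we have $H=b^2/N$ for large $N$, and we put $J(y)=y^2$. In Theorem \ref{th2}(b) we have $H=o(b^2/N)$, and we put $J(0)=0$ and $J(y)=\infty$ for $y\ne0$. For a probability density $\Phi$ we write $\PP_\Phi$ for the measure $\Phi\dd x$.

\begin{lemma}\label{small}
Fix $\eps>0$, and let $\Phi=\Phi_N\ge0$ be trigonometric polynomials with mean $1$ and degree at most $n_{K_0}^{1-\eps}$. Then for every $y>0$
$$\limsup_{N\to\infty}\frac1H\log\PP_\Phi(|W|\ge yb)\le-J(y).$$
\end{lemma}

\begin{proof}
Fix $z\in\RR$, and put $y_0=|z|\lambda T=o(1)$. For all real $X$,
$$
\exp\big(z\lambda X\mathbf 1_{\{|X|\le T\}}\big)\le1+z\lambda X+\big(\tfrac12+y_0\big)z^2\lambda^2X^2+y_0(X/T)^r.
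$$
For $|X|\le T$ this follows from Taylor's formula. For $|X|>T$ it holds because the last term is at least $|z\lambda X|$. We multiply these inequalities over the blocks, and apply Lemma \ref{moments} and \eqref{rth}. This gives
$$\int_0^1e^{z\lambda W}\Phi\dd x\le\exp\big((\tfrac14+o(1))z^2\lambda^2N+o(1)\big).$$
Here $\lambda W=HW/b$, and $\lambda^2N=H^2N/b^2$ equals $H$ in the first case and is $o(H)$ in the second. We apply Markov's inequality with $z=\pm2y$ in the first case, and with arbitrarily large $|z|$ in the second.
\end{proof}

\subsection{Proofs of the theorems}

For $v>0$, let $\Phi_v$ be the Fej\'er kernel of order $L_v=\lfloor n_{\lfloor vb\rfloor}/2\rfloor$, that is,
$$\Phi_v(x)=\sum_{|j|<L_v}\Big(1-\frac{|j|}{L_v}\Big)e(jx).$$
We also put $\Phi_0=1$ and $L_0=1$. Then $0\le\Phi_v\le L_v$, and $\Phi_v\ge L_v/3$ on the set $\{V\ge vb\}$. Furthermore,
\begin{equation}\label{Phiv}
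\log L_v=(\theta_1v^\alpha+o(1))\,b^\alpha,\qquad\int_0^1S_{\lfloor vb\rfloor}\Phi_v\dd x=(v+o(1))\,b.
\end{equation}

\begin{proof}[Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}]
We start with the two statements which do not need the blocks. By Proposition \ref{weyl}, for almost every $\theta$ we have $S_N/N=\min(1,V/N)+o(1)$ uniformly in $x$. Since $\PP(V\ge k)=2/n_k$ for large $k$, this proves the LDP of Theorem \ref{th2}(c) for all $\alpha$ and $m$.

For the converse in Theorem \ref{th1}, let $\theta$ be arbitrary. The Fourier coefficients of $\Phi_v$ are non-negative, so \eqref{fejer} and \eqref{Phiv} give
$$\PP(S_N\ge vb/3)\ge\exp\big(-(\theta v^\alpha+o(1))b^\alpha\big).$$
If \eqref{range} fails, then $b^\alpha\ll b^2/N$ along a subsequence. For large $v$ this contradicts the Gaussian LDP.

In the remaining cases $b=o(N)$ and the speed is $H$. We assume that $\theta$ is regular. In cases (a) and (b) of Theorem \ref{th2} we assume in addition that Proposition \ref{weyl} holds for $\theta$. By Proposition \ref{regular}, the exceptional sets are as stated. The asserted rate function is $I=J$ in the Gaussian range \eqref{range}, and
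$$I(y)=\min_{v\ge0}\big(\theta_1v^\alpha+J(y-v)\big)$$
in cases (a) and (b).\\

\emph{Upper bound.} The function $I$ vanishes at $0$ and is monotone on both sides of $0$. So it suffices to bound $\PP(S_N\ge yb)$ and $\PP(S_N\le-yb)$ for $y>0$. Fix a large $A$ and a small $\eps>0$.

In the Gaussian range we have $H=o(b^\alpha)$, and we take $\Lambda=\eps$. Then $|S_{K_0}|\le2\eps b$, so
$$\PP(|S_N|\ge yb)\le\PP(|W|\ge(y-3\eps)b)+\PP(|Y|>\eps b).$$
Lemma \ref{big} and Lemma \ref{small} with $\Phi=1$ give the upper bound.

In cases (a) and (b) we have $H=b^\alpha$. We take $\Lambda\ge2y$ so large that Lemma \ref{big} applies, and discard the event $\{|Y|>\eps b\}$. By Proposition \ref{weyl}, for large $N$ we have
$$-\eps b\le S_{K_0}\le V+\eps b$$
for all $x$. Thus $S_N\le-yb$ implies $W\le-(y-2\eps)b$. Lemma \ref{small} then gives the bound for the lower tail, since $I(-y)=J(y)$.

Suppose now that $S_N\ge yb$, so that $V+W\ge(y-2\eps)b$. Let $v$ be the largest multiple of $\eps$ which does not exceed $\min(y,V/b)$, and put $y'=\max(0,y-v-3\eps)$. Then $V\ge vb$ and $|W|\ge y'b$. For each of the finitely many possible values of $v$,
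$$\PP\big(V\ge vb,\ |W|\ge y'b\big)\le\frac3{L_v}\,\PP_{\Phi_v}(|W|\ge y'b).$$
As $v\le\Lambda/2$, Lemma \ref{small} applies to $\Phi_v$. Together with \eqref{Phiv} we obtain
$$\limsup_{N\to\infty}\frac1H\log\PP(S_N\ge yb)\le-\min\big(A,\,I(y-3\eps)\big).$$
We let $A\to\infty$ and $\eps\to0$.\\

\emph{Lower bound.} Fix $v\ge0$ and $y\in\RR$ with $J(y)<\infty$, where $v=0$ in the Gaussian range. For $\eps>0$ let
$$\mathcal E=\{|S_N/b-(v+y)|\le3\eps\}.$$
It suffices to show that $\log\PP(\mathcal E)\ge-(\theta_1v^\alpha+y^2+o(1))H$. Note that $y=0$ in case (b). So in all cases $y\lambda N=yb$ and $y^2\lambda^2N=y^2H$.

Put $M=\lfloor(v+\eps)b\rfloor$, and let $\Delta$ run through the intersections of the blocks with $(M,N]$. Define
$$
q_\Delta=\frac{(1+y\lambda X_\Delta)^2}{1+y^2\lambda^2|\Delta|/2},\qquad\mathrm d\QQ=\Phi_v\prod_\Delta q_\Delta\dd x .
$$
Both $\Phi_v$ and $\Phi_vS_{\lfloor vb\rfloor}$ have degree at most $n_M^{1-\eps'}$ for some fixed $\eps'>0$, so Lemma \ref{moments} applies to them. By \eqref{T} we have $\lambda^2|\Delta|=o(1)$, uniformly in $\Delta$.

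Lemma \ref{moments} shows first that $\QQ$ is a probability measure. It also shows that, under $\QQ$, the $X_\Delta$ are pairwise uncorrelated, with means $(y+o(1))\lambda|\Delta|$ (exactly $0$ if $y=0$) and variances $O(|\Delta|)$. Since $b/\sqrt N\to\infty$ and $M=o(N)$, it follows that $(S_N-S_M)/b\to y$ in $\QQ$-probability. Next, by Lemma \ref{moments} and \eqref{Phiv},
$$\int S_{\lfloor vb\rfloor}\dd\QQ=\int_0^1S_{\lfloor vb\rfloor}\Phi_v\dd x=(v+o(1))b.$$
As $S_{\lfloor vb\rfloor}\le vb$, this forces $S_{\lfloor vb\rfloor}/b\to v$ in $\QQ$-probability. Finally, $|S_M-S_{\lfloor vb\rfloor}|\le\eps b+1$. Hence $\QQ(\mathcal E)\to1$.

It remains to estimate the relative entropy $\mathcal D=\sum_\Delta\int\log q_\Delta\dd\QQ$ of $\QQ$ with respect to $\PP_{\Phi_v}$. Let $Z_\Delta$ be the variable $q_\Delta-1$ with $\widetilde X_\Delta$ in place of $X_\Delta$. Then
$$\EE Z_\Delta=0,\qquad\EE Z_\Delta^2=(2+o(1))y^2\lambda^2|\Delta|,\qquad\EE Z_\Delta^4\ll y^4\lambda^4|\Delta|^2.$$
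We use $\log(1+u)\le u-u^2/2+u^3/3$ for $u>-1$, and Lemma \ref{moments} with polynomials of degree $8$. This yields
$$
\mathcal D\le\sum_\Delta\EE\Big(\frac{Z_\Delta^2}2-\frac{Z_\Delta^3}6+\frac{Z_\Delta^4}3\Big)=(y^2+o(1))H .
$$
The entropy inequality $\QQ(\mathcal E)\log(1/\PP_{\Phi_v}(\mathcal E))\le\mathcal D+\log2$ now gives $\log\PP_{\Phi_v}(\mathcal E)\ge-(y^2+o(1))H$. Since $\PP(\mathcal E)\ge\PP_{\Phi_v}(\mathcal E)/L_v$, the lower bound follows from \eqref{Phiv}.
\end{proof}

\end{document}
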